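# Constant-Factor Clustering with Outliers in Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Grunau and Rozhoň gave an $O(1/\varepsilon)$-approximation for $k$-means with $z$ outliers that discards $(1+\varepsilon)z$ points and runs in time $\tilde O(nk/\varepsilon)$. We obtain an approximation factor that is an absolute constant, in time

$$\tilde O\Big(\min\Big\{nk,\ \frac{nk^2}{\varepsilon^2z}\Big\}+\min\Big\{z,\ \frac k\varepsilon\Big\}^2\Big).$$

In particular, a constant-factor approximation with $k$ centers and exactly $z$ outliers can be found in time $\tilde O(nk+z^2)$. We also prove a lower bound for general metrics that matches the running time in all four parameters, up to logarithmic factors. The same results hold for $k$-median.

## 1. Introduction

Let $X$ be a multiset of $n$ points in a metric space. Fix $q=2$ ($k$-means) or $q=1$ ($k$-median). For a set $C$ of centers, $\operatorname{cost}_z(X,C)$ is the sum of the $n-z$ smallest values $d(x,C)^q$, $x\in X$. Let $\mathrm{OPT}$ be its minimum over all $C$ with $|C|\le k$.

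Nonzero distances within $X$ lie in a known range $[1,\Delta]$, and $\tilde O$ hides powers of $\log(n\Delta)$. (In [GR], $\Delta=\operatorname{poly}(n)$.) Arithmetic operations and distance queries take unit time. In Euclidean space, running times are multiplied by the dimension.

### Previous results

**Exactly $k$ centers and $z$ outliers.** The problem was introduced by Charikar, Khuller, Mount and Narasimhan [CKMN]. Chen [Che] gave the first constant factor for $k$-median. Krishnaswamy, Li and Sandeep [KLS] obtained factors of about $7.081$ for $k$-median and $53.002$ for $k$-means by iterative LP rounding. Gupta, Moseley and Zhou [GMZ] improved the former to about $6.994$.

These algorithms have running times of high polynomial degree. Applying them to a summary of the input, such as that of [CSZ], gives time $\tilde O(nk+\operatorname{poly}(k+z))$. Jiang and Zhou [JZ] recently gave a fast algorithm under the assumption that every optimal cluster has at least $cz$ points, for a constant $c>1$.

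**Extra outliers.** Grunau and Rozhoň [GR] gave:

- factor $O(1/\varepsilon)$ with $(1+\varepsilon)z$ outliers, in time $\tilde O(nk/\varepsilon)$;
- factor $O(1)$ with $O(z)$ outliers, in time $\tilde O(nk\min\{1,k/z\})$.

Their distributed construction, run on one machine and followed by [KLS], gives factor $O(1)$ with $(1+\varepsilon)z$ outliers in time $\tilde O(nk/\varepsilon+\operatorname{poly}(k/\varepsilon))$. Huang et al. [HFHXW] gave near-linear-time algorithms with $(1+\varepsilon)z$ outliers. They achieve factor $4$ with $O(k/\varepsilon)$ centers, and factor $O(1/\varepsilon)$ after reducing the number of centers.

**Lower bounds.** [GR] proved that $\Omega(nk^2/z)$ queries are needed when $k\log k\ll z\ll n$. Following [Ind], they also observed an $\Omega(z^2)$ bound for exactly $z=n-1$ outliers.

### New results

For $1\le k\le n$, $1\le z<n$ and $0<\varepsilon\le1$, put

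$$T=\min\Big\{nk,\frac{nk^2}{\varepsilon^2z}\Big\}+\min\Big\{z,\frac k\varepsilon\Big\}^2 .$$

**Theorem 1.** There is a randomized algorithm that runs in time $\tilde O(T)$ and outputs $C\subseteq X$ with $|C|\le k$ such that, with probability at least $1-1/n$,

$$\operatorname{cost}_{\lfloor(1+\varepsilon)z\rfloor}(X,C)=O(\mathrm{OPT}).$$

The implied constant is absolute. Taking $\varepsilon<1/z$ gives a constant-factor approximation with exactly $z$ outliers in time $\tilde O(nk+z^2)$.

Since $T\le 2nk/\varepsilon$, this removes the factor $1/\varepsilon$ from the approximation guarantee of [GR] within the same time bound. For constant $\varepsilon$, it also reduces the $O(z)$ outliers of their sublinear algorithm to $(1+\varepsilon)z$. As in that algorithm, the output is the set of centers. Labeling all points takes a further $O(nk)$ time.

**Theorem 2.** There is an absolute constant $c$ such that the following holds for all $k\ge2$, $z\ge1$, $n\ge c\max\{k,z\}$ and $0<\varepsilon\le 1$. Suppose an algorithm, on every $n$-point metric with distances in $\{1,n^2\}$, outputs $C\subseteq X$ with $|C|\le k$ and $\operatorname{cost}_{\lfloor(1+\varepsilon)z\rfloor}(X,C)\le n\cdot\mathrm{OPT}$ with probability at least $2/3$. Then it makes $\Omega(T)$ distance queries in the worst case.

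The main ingredient of Theorem 1 is a combinatorial algorithm for the weighted problem.

**Theorem 3.** Suppose we are given clients with positive integer weights of total $W$, a set $F$ of candidate centers, and integers $k\ge1$ and $0\le z<W$. Let $m$ be the total number of clients and candidates, and let their nonzero distances lie in $[1,\Delta]$. A constant-factor approximation with at most $k$ centers from $F$ and outlier weight $z$ can be computed deterministically in time $m^2\operatorname{polylog}(mW\Delta)$.

Our constants are large, and we do not improve the ratios of [KLS, GMZ]. Theorem 2 concerns distance queries, so it does not rule out faster algorithms that use Euclidean coordinates.

**Approach.** For Theorem 3 we treat the cost as a budget, which may be exceeded by a constant factor, and maximize the served weight minus $\lambda$ per center. The key step, Lemma 7, solves this problem with essentially no loss in the objective. A search over $\lambda$ then gives two solutions that are *both* cheap, and these are easy to combine. For Theorem 1 we first compress the input by a multilevel sampling scheme (Lemma 11) that avoids comparing every point with every sampled center.

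## 2. Preliminaries

A *mass* is a nonnegative function $\mu$ on a finite set of points. Write $|\mu|$ for its total and $\mu(S)$ for its total on $S$. Inequalities, minima and maxima of masses are pointwise. A multiset is identified with its counting mass. Define

$$\operatorname{cost}(C,\mu)=\sum_x\mu(x)\,d(x,C)^q,\qquad \operatorname{cost}_z(w,C)=\min\{\operatorname{cost}(C,\mu):\mu\le w,\ |\mu|\ge|w|-z\}.$$

Let $N_w(C,r)$ be the $w$-mass at distance more than $r$ from $C$. The minimum above discards the farthest mass, so

$$\operatorname{cost}_z(w,C)=\int_0^\infty\big(N_w(C,r)-z\big)^+\,qr^{q-1}\,dr.\tag{1}$$

Replacing each center by its nearest point in a set $Y$ at most doubles the distance from each point of $Y$ to the centers. We call this *snapping to $Y$*.

Balls are closed. We use the radii $r_0=0$ and $r_i=2^{i-1}$ for $1\le i\le L$, where $L$ is the least index with $r_L\ge2\Delta$.

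## 3. The weighted problem: proof of Theorem 3

Let $w$ be the client mass, let $t=W-z$, and let $C^*\subseteq F$ be optimal. We may assume $k\le m$. A *plan* is a pair $(C,\mu)$ with $C\subseteq F$ and $\mu\le w$, where $\mu=0$ if $C=\emptyset$.

Fix a number $B>0$ with $B\ge\operatorname{cost}_z(w,C^*)$, and put $B_1=3^qB$. We will find a solution of cost $O(B)$. The value of $B$ is guessed at the end.

### 3.1 Limiting how much mass can travel far

The first lemma is a version of the radius bounds of [KLS]. The mass $w_i$ is the part of $w$ that may be served at distance about $r_i$. Let $\ell(x)=\min\{i:d(x,C^*)\le r_i\}$, and note that $\ell(x)\le L-1$.

**Lemma 4.** In time $O(m^2L)$ one can compute masses $w=w_0\ge w_1\ge\dots\ge w_L\ge w_{L+1}=0$ such that:

(a) $w_i(\operatorname{Ball}(y,r_i/16))\le12^qB/r_i^q$ for every client or candidate $y$ and every $1\le i\le L$;

(b) some mass $\mu^*$ satisfies $|\mu^*|=t$, $\operatorname{cost}(C^*,\mu^*)\le(3/2)^qB$, and $\mu^*(x)\le w_{\ell(x)}(x)$ for all $x$.

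*Proof.* For $i=L,\dots,1$, start with $w_i=w_{i+1}$, which satisfies (a). Raise each coordinate in turn as far as (a) and $w_i\le w$ allow. If $w_i(x)<w(x)$ at the end, then $x$ lies in a ball for which (a) is tight. Hence

$$w_i(x)<w(x)\quad\Longrightarrow\quad w_i(\operatorname{Ball}(x,r_i/8))\ge12^qB/r_i^q.\tag{2}$$

For (b), take $\mu\le w$ with $|\mu|=t$ and $\operatorname{cost}(C^*,\mu)\le B$. Call $w_{\ell(x)}(x)$ the *capacity* of $x$. Call $x$ *bad* if $\ell(x)\ge1$ and $\mu(x)>w_{\ell(x)+1}(x)$. Remove the mass of all bad clients. What remains respects the capacities.

Reinsert the bad clients one at a time. For a bad $x$ with $i=\ell(x)$, we place its mass in free capacity in $Q=\operatorname{Ball}(x,r_i/4)$. Since $d(x,C^*)>r_i/2$, every $x'\in Q$ satisfies

$$r_i/4<d(x',C^*)\le\tfrac32\,d(x,C^*)\le r_{i+1}.$$

So the total cost, counting mass not yet reinserted at its original position, stays at most $(3/2)^qB$. It follows that the mass currently in $Q$, plus $\mu(x)$, is at most $(3/2)^qB/(r_i/4)^q=6^qB/r_i^q$.

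On the other hand, the total capacity of $Q$ is at least $w_{i+1}(Q)$. By (2) at level $i+1$, this is at least $6^qB/r_i^q$. So there is room. ∎

### 3.2 Pricing both centers and cost

Fix $\lambda>0$. Define

$$\operatorname{profit}(C,\mu)=|\mu|-\lambda|C|,\qquad \pi=t-\lambda k.$$

A candidate $y$ is *eligible* if some $\nu_y\le w$ has $|\nu_y|=\lambda$ and $\operatorname{cost}(\{y\},\nu_y)\le B_1$. We test this by taking the mass nearest to $y$.

The next lemma uses the primal-dual method of [JV, CKMN].

**Lemma 5.** For every $\Theta>0$ one can compute, in time $O(m^2(L+\log m))$, a plan $P_\Theta=(C,\mu)$ such that:

(a) every center in $C$ is eligible;

(b) if $\mu(x)>0$, then some $i\le L$ satisfies $d(x,C)\le3r_i$, $r_i^q\le\Theta$ and $\mu(x)=w_i(x)$;

(c) $\operatorname{profit}(C,\mu)\ge\pi+\big(3^{-q}\operatorname{cost}(C,\mu)-B_1\big)/\Theta$.

*Proof.* Put $g_x(i)=w_i(x)(\Theta-r_i^q)^+$ for $i\le L$, and $g_x(L+1)=0$. This is nonincreasing in $i$. Each pair $e=(x,i)$ with $0\le i\le L$ has a prize $p_e=g_x(i)-g_x(i+1)\ge0$. Let $F_e$ be the set of eligible candidates within distance $r_i$ of $x$.

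Start with all $v_e=0$, and process the pairs in nondecreasing order of $i$. Raise $v_e$ as far as possible subject to $v_e\le p_e$ and

$$\sum_{e':\,y\in F_{e'}}v_{e'}\le\lambda\Theta\quad\text{for every eligible }y.$$

Call $y$ *tight* if equality holds for it. Let $C$ be a maximal set of tight candidates such that $|C\cap F_e|\le1$ whenever $v_e>0$. Then

$$\lambda\Theta|C|=\sum_{e:\,F_e\cap C\ne\emptyset}v_e.\tag{3}$$

We claim that $d(x,C)\le3r_i$ whenever $e=(x,i)$ has $v_e<p_e$. Some $y\in F_e$ was tight just after $e$ was processed. If $y\notin C$, then $y$ and some $y'\in C$ lie in a common set $F_{e'}$ with $v_{e'}>0$. The pair $e'$ was processed no later than $e$, since otherwise $v_{e'}=0$. Hence $d(y,y')\le2r_i$, which proves the claim.

By the claim and (3), every set $C'$ of eligible candidates satisfies

$$\sum_{(x,i):\,d(x,C)\le3r_i}p_{x,i}-\lambda\Theta|C|\ \ge\ \sum_e(p_e-v_e)\ \ge\sum_{(x,i):\,d(x,C')\le r_i}p_{x,i}-\lambda\Theta|C'|.\tag{4}$$

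For each $x$, take the least $i$ with $d(x,C)\le3r_i$. Set $\mu(x)=w_i(x)$ if this $i$ exists and $r_i^q\le\Theta$, and set $\mu(x)=0$ otherwise. Then (a) and (b) hold. The prizes of each client telescope, so the left side of (4) is at most $\Theta\operatorname{profit}(C,\mu)-3^{-q}\operatorname{cost}(C,\mu)$.

Now assign $\mu^*$ to nearest centers in $C^*$. Delete every center that receives mass less than $\lambda$, together with its mass. The resulting plan $(C',\mu')$ has only eligible centers and has profit at least $\pi$. Since $\mu'(x)\le w_{\ell(x)}(x)$ and $r_{\ell(x)}\le2d(x,C^*)$, the right side of (4) is at least

$$\sum_x\mu'(x)\big(\Theta-r_{\ell(x)}^q\big)-\lambda\Theta|C'|\ \ge\ \Theta\pi-2^q(3/2)^qB=\Theta\pi-B_1.$$

This proves (c). ∎

### 3.3 Comparing two plans

Let $(A,\alpha)$ and $(D,\beta)$ be plans. Treat $A$ and $D$ as disjoint by duplicating shared centers. Merging duplicates later can only help. The *common mass* is $\kappa=\min(\alpha,\beta)$.

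Let $a(x)\in A$ and $b(x)\in D$ be centers nearest to $x$. The *private mass* $e_a$ of $a\in A$ is $\alpha-\kappa$ restricted to $\{x:a(x)=a\}$. The private mass $e_b$ of $b\in D$ is $\beta-\kappa$ restricted to $\{x:b(x)=b\}$. The common mass and all private masses sum to $\max(\alpha,\beta)\le w$.

Match $A$ with $D$ greedily: scan all pairs by increasing distance, and match a pair if both endpoints are free. Every center on the smaller side gets matched.

**Lemma 6.** If $C$ contains an endpoint of every matched pair, then $d(x,C)\le3\max\{d(x,A),d(x,D)\}$ whenever $\kappa(x)>0$.

*Proof.* One of $a(x),b(x)$ is matched by an edge of length at most $d(a(x),b(x))\le d(x,A)+d(x,D)$. An endpoint of that edge is in $C$. ∎

### 3.4 Full profit within the budget

**Lemma 7.** For every $\lambda>0$ one can compute a plan of cost $O(B)$ and profit at least $\pi-1/4$. This takes $O(\log(2+B))$ calls to Lemma 5 and $O(m^2\log m)$ further time.

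*Proof.* Compute $P_\Theta$ for $\Theta=\frac12,1,2,4,\dots$, stopping once $\Theta\ge4B_1$. Call a plan *cheap* if its cost is at most $K_0=2\cdot3^qB_1$. By Lemma 5(b), $P_{1/2}$ has cost zero. If the last plan is cheap, Lemma 5(c) shows that we can return it.

Otherwise, there is a $\Theta$ such that $(A,\alpha)=P_\Theta$ is cheap and $(D,\beta)=P_{2\Theta}$ has cost $K>K_0$. Let $\delta=\pi-\operatorname{profit}(A,\alpha)$. If $\delta\le0$, return $(A,\alpha)$. If not, Lemma 5(c) gives

$$0<\delta\le\frac{B_1}\Theta,\qquad \operatorname{profit}(D,\beta)-\operatorname{profit}(A,\alpha)\ge\delta+\frac K{4\cdot3^q\Theta}.\tag{5}$$

We will raise the profit of $(A,\alpha)$ by at least $\delta$ at cost $O(B)$.

**Moves.** We use two operations, each with a gain and a charge.

- *Opening* $b\in D$ adds the center $b$ and the mass $e_b$. Its gain is $|e_b|-\lambda$, and its charge is $c_b=\operatorname{cost}(\{b\},e_b)$.
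- *Closing* $a\in A$ removes the center $a$ and the mass $e_a$. Its gain is $\lambda-|e_a|$, and its charge is
$$c_a=3^q\sum_{x:\,a(x)=a}\kappa(x)\max\{d(x,A),d(x,D)\}^q.$$

A *move* opens an unmatched $b$, or closes an unmatched $a$, or does both operations for a matched pair $(a,b)$. In the last case, gains and charges add.

Apply any set of moves to $(A,\alpha)$. The profit rises by their total gain. By Lemma 6, the resulting cost is at most $K_0$ plus their total charge.

**Every closing charge is $O(B)$.** Fix $a\in A$ and let $\rho=d(a,D)$. In the sum defining $c_a$, clients with $d(x,a)\ge\rho/96$ have $d(x,D)\le97\,d(x,a)$. They contribute at most $97^qK_0$.

Any other client has $d(x,a)<\rho/96$, and hence $\rho/2<d(x,D)<2\rho$. Let $i$ be the least index with $r_i>\rho/6$. These clients lie in $\operatorname{Ball}(a,r_i/16)$. By Lemma 5(b), they satisfy $\kappa(x)\le\beta(x)\le w_i(x)$. By Lemma 4(a), their mass is at most $72^qB/\rho^q$, so they contribute at most $144^qB$. Thus $c_a=O(B)$.

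**Efficient moves.** Let $\eta=8\cdot9^q$. Call a move *efficient* if its charge is at most $\eta\Theta$ times its gain. All charges sum to at most $3^q(K_0+K)\le2\cdot3^qK$. So the inefficient moves have total gain at most $K/(4\cdot3^q\Theta)$. All gains sum to the profit difference in (5). Hence the efficient moves have total gain at least $\delta$.

Suppose every efficient move has gain at most $2\delta$. Apply efficient moves until the total gain reaches $\delta$. It is then at most $3\delta$, so the total charge is at most $3\eta\Theta\delta=O(B)$, and we are done.

Otherwise, fix an efficient move with gain more than $2\delta$. If it only closes a center, apply it, and we are done because $c_a=O(B)$.

**Applying part of a large move.** In the remaining case the move opens some $b$, and $c_b$ may be much larger than $B$. Say that we are in the *swap case* if the move also closes a center $a$ with $|e_a|<\lambda$. Put $h=|e_a|$ in the swap case and $h=\lambda$ otherwise.

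Then $h\le\lambda$, and $g=|e_b|-h$ is at least the gain of the move. So $g>2\delta$ and $c_b\le\eta\Theta g$.

Let $\xi\le e_b$ consist of the $h+\delta$ units of $e_b$ nearest to $b$. Note that $\xi\le w-\alpha$. The other $g-\delta\ge g/2$ units of $e_b$ are at least as far from $b$. Therefore

$$d(x,b)^q\le2\eta\Theta\quad\text{whenever }\xi(x)>0.\tag{6}$$

*Case 1: $d(b,A)\le2\Theta^{1/q}$.* Keep the centers $A$, and add $\delta$ units of $\xi$ to $\alpha$. By (6), this costs $O(\Theta\delta)=O(B)$.

*Case 2: $d(b,A)>2\Theta^{1/q}$, or $A=\emptyset$.* We use the mass $\nu_b$ that makes $b$ eligible. Every client is farther than $\Theta^{1/q}$ from $b$ or from $A$. So the overlap $j=|\min(\nu_b,\alpha)|$ is at most $(B_1+K_0)/\Theta$.

The mass $\nu=(\nu_b-\alpha)^+$ satisfies $\nu\le w-\alpha$ and $|\nu|=\lambda-j\ge h-j$. The mass $\max(\nu,\xi)$ is also at most $w-\alpha$, and its total is at least $h+\delta$. Raise $\nu$ toward $\max(\nu,\xi)$, by at most $j+\delta$ in total, to obtain $\nu'\le w-\alpha$ with $|\nu'|\ge h+\delta$. By (6),

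$$\operatorname{cost}(\{b\},\nu')\le B_1+2\eta\Theta(j+\delta)=O(B).$$

Add the center $b$ and the mass $\nu'$ to $(A,\alpha)$. In the swap case, also close $a$. By Lemma 6, this closing adds cost at most $c_a=O(B)$. Whether or not we swap, the profit rises by $|\nu'|-h\ge\delta$. ∎

### 3.5 Getting at most $k$ centers

We first find a plan with at most $k$ centers, mass at least $t-1/2$, and cost $O(B)$.

For $\lambda=1/(4m)$, the plan of Lemma 7 has mass at least $t-1/2$. If it has at most $k$ centers, use it. Otherwise, note that for $\lambda=W$ the empty plan satisfies the conclusion of Lemma 7.

Bisect between these two values of $\lambda$. Keep a plan with more than $k$ centers at the lower end, and a plan with at most $k$ centers at the upper end. After $O(\log(mW))$ steps, the ends differ by at most $1/(4m)$. Let $\lambda$ be the lower end. We then have plans $(A,\alpha)$ and $(D,\beta)$ of cost $O(B)$ with $|A|\le k<|D|$ and

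$$|\alpha|\ge t-\lambda(k-|A|)-\tfrac12,\qquad|\beta|\ge t+\lambda(|D|-k)-\tfrac12.$$

For $p=(k-|A|)/(|D|-|A|)$, it follows that $(1-p)|\alpha|+p|\beta|\ge t-1/2$.

Match the two plans as in Section 3.3. From each pair, choose the endpoint with the larger private mass. From the $|D|-|A|$ unmatched centers, choose the $k-|A|$ with the largest private masses. Let $C$ be the set of chosen centers, and serve $\kappa$ together with their private masses. The served mass is at least

$$|\kappa|+(1-p)\sum_{a\in A}|e_a|+p\sum_{b\in D}|e_b|=(1-p)|\alpha|+p|\beta|\ge t-\tfrac12.$$

By Lemma 6, the cost is $O(B)$.

The weights are integers. So the cheapest way for $C$ to serve mass $t-1/2$ is to serve the nearest $t-1$ units and half of the next unit. Serving that whole unit at most doubles the cost. Hence $\operatorname{cost}_z(w,C)\le c_0B$ for an absolute constant $c_0$.

Finally, try every power of two in $[1/(4c_0),\,2W\Delta^q]$ as $B$. Abandon a run if one of its steps is impossible, and return the best solution found. A positive optimum is at least $1$, so some $B$ is between the optimum and twice the optimum. If the optimum is zero, the smallest $B$ gives cost less than $1$, and hence cost zero. The total time is $m^2\operatorname{polylog}(mW\Delta)$. This proves Theorem 3. ∎

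## 4. Shrinking the input: proof of Theorem 1

Let $\Lambda$ be an integer equal to a sufficiently large constant times $\lceil\log(n\Delta)\rceil$. The failure probabilities below then sum to at most $1/n$. By snapping, we can fix $C^*\subseteq X$ with $|C^*|\le k$ and $\operatorname{cost}_z(X,C^*)=O(\mathrm{OPT})$.

Put $s=\lfloor\varepsilon z\rfloor$. We may assume $z+s<n$, since otherwise any center gives cost zero.

**Lemma 8.** Let $0<|\nu|\le M$, and let $S$ consist of $h$ independent samples from $\nu/|\nu|$. With probability at least $1-ke^{-\Lambda}$, for all $r\ge0$,

$$\nu\{x:\ d(x,C^*)\le r,\ d(x,S)>2r\}\le k\Lambda M/h.$$

*Proof.* For each $c\in C^*$, consider the smallest ball around $c$ of mass at least $\Lambda M/h$, if there is one. The sample misses it with probability at most $e^{-\Lambda}$. Suppose none of these balls is missed. Then each $\operatorname{Ball}(c,r)$ either has mass less than $\Lambda M/h$ or contains a sample. In the latter case, all its points are within $2r$ of $S$. ∎

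### 4.1 Reducing to $\tilde O(k+z)$ points

This step is successive sampling [MP], which was adapted to outliers in [CSZ].

**Lemma 9.** In time $\tilde O(nk)$ one can compute a mass $w'=H+U$ of total $n$. Here $H$ is an integer mass on $\tilde O(k)$ points of $X$, and $U\subseteq X$ has $|U|\le8z$. With high probability, for all $C$ and all integers $z'\ge0$,

$$\big|\operatorname{cost}_{z'}(w',C)^{1/q}-\operatorname{cost}_{z'}(X,C)^{1/q}\big|=O(\mathrm{OPT}^{1/q}).$$

*Proof.* Start with $U=X$ and $H=0$. While $|U|>8z$, draw a set $S$ of $4k\Lambda$ samples from $U$. Remove the $\lceil|U|/2\rceil$ points of $U$ nearest to $S$, and add each to $H$ at its nearest sample. The time and size bounds are immediate.

Fix $r$, and consider the first round, if any, in which a point moves more than $2r$. In that round, at least $|U|/2$ points are farther than $2r$ from $S$. By Lemma 8, at least $|U|/4$ of them are farther than $r$ from $C^*$. Thus $N_X(C^*,r)-z\ge|U|/8$.

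All points that ever move more than $2r$ belong to this $U$, so there are at most $8(N_X(C^*,r)-z)^+$ of them. By (1), the $q$-th powers of the distances moved sum to $O(\mathrm{OPT})$. Minkowski's inequality completes the proof. ∎

If $\varepsilon z<k$, apply Theorem 3 to $w'$, using its support as the candidate set. By snapping and Lemma 9, this gives a constant-factor approximation with exactly $z$ outliers in time $\tilde O(nk+z^2)$.

### 4.2 Reducing to $\tilde O(k/\varepsilon)$ points

Now suppose $\varepsilon z\ge k$, so that $s\ge1$ and $s\ge\varepsilon z/2$. We want to move $U$ onto $\tilde O(k/\varepsilon)$ sampled points. Doing this directly would take time $\tilde O(zk/\varepsilon)$, which can be too much. Instead we repeatedly double the number of samples while thinning out the points compared with them.

**Lemma 10.** Let $Z$ be a sum of independent random variables in $[0,u]$ with $\mathbb EZ=(1-\gamma)a$, where $a\ge0$ and $0<\gamma\le1$. For $\sigma>0$, each of the events $Z>a+\sigma$ and $Z<(1-2\gamma)a-\sigma$ has probability at most $e^{-\gamma\sigma/u}$.

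*Proof.* By convexity, $\mathbb Ee^{\tau Z/u}\le\exp((e^\tau-1)\mathbb EZ/u)$ for all real $\tau$. Apply Markov's inequality with $\tau=\pm\gamma$, using $(e^\gamma-1)(1-\gamma)\le\gamma$ and $(1-e^{-\gamma})(1-\gamma)\ge\gamma(1-2\gamma)$. ∎

For $y\in X$ and $\rho\in\{r_0,\dots,r_L\}$, the *pendant* $[y,\rho]$ is a new point attached to $y$ by an edge of length $3\rho$. Thus $d([y,\rho],C)=d(y,C)+3\rho$ for $C\subseteq X$. The idea of recording rounded distances by pendants comes from the distributed construction in [GR].

**Lemma 11.** In time $\tilde O(zk+k^2/\varepsilon^2)$ one can replace $U$ by a mass of the same total on $\tilde O(k/\varepsilon)$ pendants. With high probability, the resulting mass $w''$ satisfies, for all $r\ge0$ and all nonempty $C\subseteq X$ with $|C|\le k$,

$$N_{w'}(C,r)\le N_{w''}(C,r)+s/2,\tag{7}$$

$$N_{w''}(C^*,17r)\le N_{w'}(C^*,r)+s/2.\tag{8}$$

Multiplying $w''$ by a power of two of size $2^{O(\Lambda^2)}$ makes it integral.

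*Proof.* Let $M=8z$, and let $\sigma$ be the largest power of two that is at most $s/\Lambda$. (Negative exponents are allowed.) Let $J=\lceil\log_2(M/\sigma)\rceil$. By the choice of $\Lambda$, we have $6(J+1)\le\Lambda$, so $3(J+1)\sigma\le s/2$. For $0\le j\le J$, put

$$\gamma_j=2^{j-J},\qquad h_j=\lceil k\Lambda M\gamma_j/\sigma\rceil,$$

and let $u_j$ be the largest power of two that is at most $\sigma\gamma_j/(k\Lambda)$.

We maintain *frozen* mass on pendants, and a collection of *particles*. A particle has a mass, a location $x\in U$, and a label $[y,\rho]$ with $d(x,y)\le\rho$. Initially nothing is frozen, and each point of $U$ is a particle of mass $1$ with label $[y_0,r_L]$, for a fixed $y_0\in U$. Round $j=0,\dots,J$ has two steps.

1. **Relabel.** Draw a set $S_j$ of $h_j$ independent particle locations, with probabilities proportional to mass. For each particle at $x$, let $y'\in S_j$ be nearest to $x$, and let $\rho'$ be the least radius $r_i\ge d(x,y')$. If $\rho'$ is less than the particle's current $\rho$, change its label to $[y',\rho']$.
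2. **Freeze and thin.** For each label, cut the mass with that label into *chunks* of mass $u_j$ and at most one smaller chunk, splitting particles if necessary. For each chunk, of mass $v$, freeze mass $\gamma_jv$ at its label. Replace the chunk by one particle of mass $(1-\gamma_j)v$ with the same label. Draw its location from the chunk with probabilities proportional to mass, independently for different chunks.

Total mass is preserved. Since $\gamma_J=1$, all mass is frozen at the end. Let $w''$ be $H$ plus the frozen mass. All masses are multiples of $\min\{1,u_0\}\prod_j\gamma_j=2^{-O(\Lambda^2)}$.

*Running time.* At most $1+(L+1)\sum_jh_j=\tilde O(k/\varepsilon)$ labels occur. Since $h_0\le k\Lambda$, the first relabeling takes time $\tilde O(zk)$. Round $j$ creates at most $M/u_j+\tilde O(k/\varepsilon)=\tilde O(k^2/\varepsilon^2)$ particles. So the next relabeling takes time

$$O(h_{j+1})\cdot\big(M/u_j+\tilde O(k/\varepsilon)\big)=\tilde O\Big(\frac{kM\gamma_j}\sigma\cdot\frac{kM}{\sigma\gamma_j}+\frac{k^2}{\varepsilon^2}\Big)=\tilde O(k^2/\varepsilon^2).$$

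*Two facts about labels.* First, a particle is no farther from $C$ than its label is. Second, relabeling never moves the label farther from $C$. Indeed, $\rho'\le\rho/2$, so

$$d(y',C)+3\rho'\le d(y,C)+\rho+4\rho'\le d(y,C)+3\rho.$$

*Proof of (7).* Fix $C$ and $r$. Let $\Phi$ be the frozen mass within distance $r$ of $C$, plus the mass of the particles located within distance $r$ of $C$. Step 1 does not change $\Phi$.

Condition on the state before Step 2. A chunk whose label is within $r$ of $C$ contributes its whole mass to $\Phi$ both before and after the step. Suppose the other chunks contribute $a$ before the step. Afterwards they contribute a sum of independent variables in $[0,u_j]$ with mean $(1-\gamma_j)a$. By Lemma 10, $\Phi$ increases by at most $\sigma$, except with probability $e^{-k\Lambda}$.

There are at most $n^k$ choices of $C$, and $O(nL)$ relevant values of $r$ for each. By a union bound, with high probability $\Phi$ increases by at most $(J+1)\sigma\le s/2$ in total, for all $C$ and $r$. This is (7).

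*Proof of (8).* By monotonicity, it suffices to consider the values $r=d(x,C^*)$ for $x\in U$. Call a label *good* if it is within $17r$ of $C^*$. Let $\Psi$ be the mass frozen at good labels, plus the mass of the particles that have a good label or are located within $r$ of $C^*$. Step 1 does not decrease $\Psi$.

Suppose a particle is within $r$ of $C^*$ and within $2r$ of $S_j$. After Step 1, its label has $\rho\le4r$. The label is therefore within $r+4\rho\le17r$ of $C^*$, so it is good. By Lemma 8, the particles whose labels are not good contribute some $a\le k\Lambda M/h_j\le\sigma/\gamma_j$ to $\Psi$.

In Step 2, chunks with good labels keep their contribution. By Lemma 10, the other chunks lose at most $2\gamma_ja+\sigma\le3\sigma$, except with probability $e^{-k\Lambda}$. So with high probability $\Psi$ decreases by at most $3(J+1)\sigma\le s/2$ in total, for all these $r$. This gives (8). ∎

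By (1), inequalities (7) and (8) imply

$$\operatorname{cost}_{z+s}(w',C)\le\operatorname{cost}_{z+s/2}(w'',C),\qquad\operatorname{cost}_{z+s/2}(w'',C^*)\le17^q\operatorname{cost}_z(w',C^*).$$

Apply Theorem 3 to $w''$ with outlier weight $z+s/2$, after scaling both to integers. As candidates, use the support of $H$ and the points $y$ to which the pendants are attached. Snapping $C^*$ to this set at most doubles every client's distance. By Lemma 9, the output satisfies $\operatorname{cost}_{z+s}(X,C)=O(\mathrm{OPT})$.

Together with the case $\varepsilon z<k$, this proves the guarantee of Theorem 1 with running time

$$\tilde O\big(nk+\min\{z,k/\varepsilon\}^2\big).\tag{9}$$

### 4.3 Sublinear time

The last step is uniform sampling, a standard tool for clustering with outliers [COP, MOP]. Let $\zeta=\varepsilon/16$ and $n'=\lceil nk\Lambda/(\zeta^2z)\rceil$. If $n'\ge n$, then (9) is already $\tilde O(T)$.

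Otherwise, let $X'$ consist of $n'$ independent uniform samples from $X$, and put $p=n'/n$. By Chernoff's bound, with high probability,

$$|N_{X'}(C,r)-pN_X(C,r)|\le\zeta p\max\{z,N_X(C,r)\}\tag{10}$$

for all $r$ and all nonempty $C\subseteq X$ with $|C|\le k$. Indeed, there are at most $n^k(n+1)$ distinct conditions, and each fails with probability at most $2e^{-k\Lambda/3}$.

Let $z'=\lceil(1+\zeta)pz\rceil\le(1+2\zeta)pz$. By (10),

$$N_{X'}(C^*,r)-z'\le2p\,(N_X(C^*,r)-z)^+.$$

So (1) gives $\operatorname{cost}_{z'}(X',C^*)=O(p\cdot\mathrm{OPT})$. Run the algorithm behind (9) on $X'$ with parameters $k,z',\zeta$, keeping the same $\Lambda$. This takes time $\tilde O(n'k+k^2/\varepsilon^2)=\tilde O(T)$. It returns $C$ with $\operatorname{cost}_{z''}(X',C)=O(p\cdot\mathrm{OPT})$, where $z''=(1+\zeta)z'$.

Since $n'<n$, we have $\varepsilon z\ge2$. Therefore

$$z''\le(1+\zeta)(1+2\zeta)pz\le(1-\zeta)(1+\varepsilon/2)pz\le(1-\zeta)p(z+s).$$

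Whenever $N_X(C,r)>z+s$, inequality (10) now gives

$$N_{X'}(C,r)-z''\ge(1-\zeta)\,p\,(N_X(C,r)-z-s).$$

By (1), $\operatorname{cost}_{z+s}(X,C)=O(\mathrm{OPT})$. This proves Theorem 1. ∎

## 5. The lower bound: proof of Theorem 2

Give each point a hidden color. Distinct points are at distance $1$ if their colors agree, and at distance $n^2$ otherwise. The output *covers* a color, and all points of that color, if it contains a point of that color.

If some $k$ colors contain all but at most $z$ points, then $\mathrm{OPT}<n$. In that case, an output that leaves more than $(1+\varepsilon)z$ points uncovered has cost at least $n^2$ and fails. By Yao's principle, it suffices to consider deterministic algorithms making at most $Q$ queries on a random coloring. We prove the two terms of $T$ separately.

### 5.1 The term $\min\{nk,\ nk^2/(\varepsilon^2z)\}$

We combine the hidden small clusters of [MP, GR] with a biased-coin test.

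**The instance.** Let $h=\lfloor k/2\rfloor$ and $K=k-h$, so that $h\le K\le2h$. Let $c_1=10^{10}$. We will choose $b\in(0,1/2]$ and $R$ with $b^2R\ge c_1k$ and $\varphi:=R/n\le10^{-3}$.

Each point independently receives a *type*.

- There are $K$ *common* types, each with probability $(1-\varphi)/K$. Each is a single color.
- There are $h$ *rare* types, each with probability $\varphi/h$. Each has two colors. One of the two, chosen uniformly and independently for each type, is *heavy*, and the other is *light*. A point of a rare type gets its heavy color with probability $1/2+b$.

Let $I$ be the set of the $k$ common and heavy colors. Let $n_c$ be the number of points of color $c$, and let $a_\pm=(1/2\pm b)R/h$. Put

$$V=\sum_{c\in I}(a_+-n_c)^++\sum_{c\text{ light}}|n_c-a_-|.$$

Each term has expectation at most $\sqrt{R/h}$. For heavy and light colors this follows from the binomial variance. For a common color it holds because its size stochastically dominates that of a heavy color. Hence $\mathbb EV\le4\sqrt{hR}$, and $V\le bR/100$ with probability at least $0.99$.

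On this event, $I$ leaves at most $(1/2-0.99b)R$ points uncovered. If $b=1/2$, it leaves none.

Say that the output *errs* on a rare type unless it covers the heavy color and not the light one. Suppose it errs on $E$ types. It covers at most $k=|I|$ colors, so it misses at least as many colors of $I$ as it covers light colors. It therefore misses at least $E/2$ colors of $I$. It also misses at least $h$ colors in total. If $E\ge h/10$ and $V\le bR/100$, the number of uncovered points is thus at least

$$ha_-+\tfrac E2(a_+-a_-)-V\ge(1/2-0.91b)R.\tag{11}$$

**Few rare points are seen.** We give the algorithm a stronger oracle. A query reports whether the two points have the same type. In addition, a point is *exposed*, meaning that its color is revealed, when:

1. it takes part in a query whose answer is "same type";
2. it is about to take part in its $(\lfloor K/2\rfloor+1)$-st query; or
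3. it is output.

This information determines the answers to the original queries.

Let $x$ be unexposed. Condition on the transcript, the choice of heavy colors, and the colors of all other points. The only constraint on $x$ is that its type avoids at most $K/2$ specified types. The remaining common types have total prior probability at least $1/4$. So $x$ has any given rare type with conditional probability at most $4\varphi/h$.

Rules 2 and 3 expose at most $4Q/h+k$ points, and each is rare with conditional probability at most $4\varphi$. Rule 1 exposes at most $8\varphi/h$ rare points per query in expectation. Let $Y_i$ be the number of exposed points of rare type $i$. Then

$$\sum_i\mathbb EY_i\le24\varphi Q/h+4\varphi k.$$

Let $n_0=\lfloor10^{-4}/b^2\rfloor$, and suppose that

$$Q\le10^{-8}\,h^2n/(b^2R).\tag{12}$$

By Markov's inequality, $\sum_i\Pr[Y_i>n_0]\le0.03h$.

**The output errs often.** Given all types, the colors of exposed rare points can be drawn at the moment of exposure, from one independent stream per rare type. Fix $i$. Condition on all types, and on the heavy colors and streams of the other rare types. Abort the algorithm if it needs more than $n_0$ draws from stream $i$. If it finishes and covers exactly one color of type $i$, regard that color as its guess of the heavy color.

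This guess is a function of $n_0$ coin tosses with bias $1/2\pm b$. If $n_0=0$, it is correct with probability at most $1/2$. Otherwise $b\le0.01$, and the relative entropy per toss between the two cases is at most $16b^2$. By Pinsker's inequality, the total variation distance is at most $\sqrt{8n_0b^2}<0.03$. So the guess is correct with probability at most $0.515$.

It follows that $\mathbb E[E]\ge(1-0.515-0.03)h=0.455h$. Since $E\le h$, we get $\Pr[E\ge h/10]\ge0.39$. Therefore, with probability at least $0.38>1/3$, both (11) and the bound on $I$ apply.

**Choice of parameters.** Let $\varepsilon_0=\max\{\varepsilon,\sqrt{k/z}\}$.

- If $\sqrt{c_1}\,\varepsilon_0\le1/4$, take $b=\sqrt{c_1}\,\varepsilon_0$ and $R=z/(1/2-0.99b)\in[2z,4z]$. Then $I$ leaves at most $z$ points uncovered. The right side of (11) is $z+0.08bR>(1+\varepsilon)z$.
- Otherwise, take $b=1/2$ and $R=4c_1\max\{k,z\}$. Then $I$ leaves no point uncovered, and the right side of (11) exceeds $2z$.

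In both cases $c_1k\le b^2R=O(\varepsilon_0^2z)$. Also $\varphi\le10^{-3}$ if the constant $c$ in Theorem 2 is large enough. A correct algorithm must therefore violate (12), so

$$Q=\Omega\Big(\frac{nk^2}{\varepsilon_0^2z}\Big)=\Omega\Big(\min\Big\{nk,\frac{nk^2}{\varepsilon^2z}\Big\}\Big).$$

### 5.2 The term $\min\{z,k/\varepsilon\}^2$

Now let $h=k-1$ and $a=10^6\lceil\varepsilon z/k\rceil$. If $ha>z/100$, then $z=O(k)$ or $\varepsilon=\Omega(1)$. In that case $\min\{z,k/\varepsilon\}^2=O(k^2)$, and the bound follows from Section 5.1. So assume $ha\le z/100$.

Let $n'=z+0.9ha$ and $p=a/n'$. Give a fixed set of $n-n'$ points one common color. There are also $h$ rare colors. Each of the other $n'$ points independently gets any given rare color with probability $p$. With the remaining probability $1-hp\ge0.99$ it is *blank*, meaning that it has a color of its own.

We have $\mathbb E\sum_{c\text{ rare}}|n_c-a|\le h\sqrt a\le ha/1000$. So this sum is at most $ha/10$ with probability at least $0.99$. On this event:

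- The common and rare colors leave at most $n'-0.9ha=z$ points uncovered.
- An output that covers at most $h/4$ rare colors covers at most $ha/4+ha/10+k\le0.4ha$ of the $n'$ points. It leaves at least $z+ha/2>(1+\varepsilon)z$ points uncovered, and so it fails.

Call a rare color *discovered* once a query compares two distinct points of that color. At that moment, reveal all points of the color.

Changing a point of an undiscovered color to blank leaves the transcript unchanged. It multiplies the probability of the coloring by at least $1/(2p)$. So, given the transcript, a specified point has a specified undiscovered color with probability at most $2p$. Likewise, two specified points both have it with probability at most $4p^2$.

The expected number of rare colors that are discovered or covered is therefore at most $4Qhp^2+2khp$. We have $kp\le2hp\le0.02$. If $Q\le1/(400p^2)$, this expectation is at most $0.05h$. By Markov's inequality, the algorithm then fails with probability at least $0.79$. Hence

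$$Q=\Omega(1/p^2)=\Omega\big((z/a)^2\big)=\Omega\big(\min\{z,k/\varepsilon\}^2\big).$$

Together with Section 5.1, this proves Theorem 2. ∎

## References

- **[Che]** K. Chen. A constant factor approximation algorithm for k-median clustering with outliers. SODA 2008.
- **[CKMN]** M. Charikar, S. Khuller, D. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.
- **[COP]** M. Charikar, L. O'Callaghan, R. Panigrahy. Better streaming algorithms for clustering problems. STOC 2003.
- **[CSZ]** J. Chen, E. Sadeqi Azer, Q. Zhang. A practical algorithm for distributed clustering and outlier detection. NeurIPS 2018.
- **[GMZ]** A. Gupta, B. Moseley, R. Zhou. Structural iterative rounding for generalized k-median problems. ICALP 2021.
- **[GR]** C. Grunau, V. Rozhoň. Adapting k-means algorithms for outliers. ICML 2022; arXiv:2007.01118.
- **[HFHXW]** J. Huang, Q. Feng, Z. Huang, J. Xu, J. Wang. Near-linear time approximation algorithms for k-means with outliers. ICML 2024.
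- **[Ind]** P. Indyk. Sublinear time algorithms for metric space problems. STOC 1999.
- **[JV]** K. Jain, V. Vazirani. Approximation algorithms for metric facility location and k-median problems using the primal-dual schema and Lagrangian relaxation. J. ACM, 2001.
- **[JZ]** T. Jiang, Y. Zhou. Simple KNN-based outlier detection achieves robust clustering. arXiv:2605.07130, 2026.
- **[KLS]** R. Krishnaswamy, S. Li, S. Sandeep. Constant approximation for k-median and k-means with outliers via iterative rounding. STOC 2018; arXiv:1711.01323.
- **[MOP]** A. Meyerson, L. O'Callaghan, S. Plotkin. A k-median algorithm with running time independent of data size. Machine Learning, 2004.
- **[MP]** R. Mettu, C. G. Plaxton. Optimal time bounds for approximate clustering. Machine Learning, 2004.
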